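\documentclass[12pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Stability and Almost Commuting Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almost commuting permutations of a finite set are close to commuting ones in
the normalized Hamming metric, by a theorem of Arzhantseva and P\u{a}unescu.
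We solve the corresponding problem for arbitrary self-maps of a finite set.
Two almost commuting maps are always close to commuting maps, with polynomial
bounds, while three need not be. Thus the monoid $\NN^d$ is stable if and only
if $d\leq2$. It follows that commutativity of two functions on $n$ points can
be tested with $\poly(1/\eps)$ queries. We show that for three functions
$\Omega(\sqrt n)$ queries are needed.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $V$, let $\Map(V)$ be the monoid of all maps $V\to V$, with
the normalized Hamming metric
$d_V(f,g)=\frac1{|V|}|\{x\in V\mid fx\neq gx\}|$. These metric monoids are the
finite models in the theory of sofic monoids (see \cite{CC}, \cite{Can},
\cite{CCP}), where they take the place of the symmetric groups. Ulam's
stability problem \cite{Ulam} asks, in this setting, which monoids have the
following property.

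\begin{defn}\label{def:stable}
A sequence of functions $\varphi_n\colon M\to\Map(V_n)$ on a countable monoid
$M$ is an \emph{asymptotic action} if $d_{V_n}(\varphi_n(1),\id)\to0$ and
$d_{V_n}(\varphi_n(st),\varphi_n(s)\varphi_n(t))\to0$ for all $s,t\in M$. The
monoid $M$ is \emph{stable} if for every asymptotic action there are
homomorphisms $\psi_n\colon M\to\Map(V_n)$ with
$d_{V_n}(\varphi_n(s),\psi_n(s))\to0$ for all $s\in M$.
\end{defn}

The basic case is $M=\NN^d$: are almost commuting maps close to commuting
maps? For permutations, the answer is known. The stability of equations in
permutations was introduced by Glebsky and Rivera \cite{GR}. Arzhantseva and
P\u{a}unescu \cite{AP} proved that any fixed number of almost commuting
permutations are close to commuting ones, and Becker and Mosheiff \cite{BM}
obtained polynomial bounds. In computational terms, commutativity of
permutations can be tested with a number of queries that does not depend on
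the size of the set \cite{BLM}. On the negative side, Ioana \cite{Io} showed
that the product of $\ZZ$ with a non-abelian free group is not stable.

The positive results rely on invertibility. A general map does not preserve
the counting measure, so a set of negligible size can receive most of the
points, and changing the map on that set is not harmless. Also, an identity
such as $f^2x=gx$ passes from a point to its images but not to its preimages,
so the local structure varies along an orbit. We know of no earlier answer for
general maps, for any $d\geq2$, nor of a place where the question is recorded
in this form. In this paper we answer it for every $d$ (see Corollaries
\ref{cor:monoids}, \ref{cor:tester} and \ref{cor:lower}):

\begin{thm}\label{thm:intro}~
\begin{enumerate}[label=(\roman*)]
\item The monoid $\NN^d$ is stable if and only if $d\leq2$. Every commutative
monoid on two generators is stable.
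\item Commutativity of two maps can be tested, with one-sided error, using
$\poly(1/\eps)$ queries.
\item For some $\eps>0$, testing commutativity of three maps on $n$ points
requires $\Omega(\sqrt n)$ queries for infinitely many $n$, even with
two-sided error.
\end{enumerate}
\end{thm}

Here an \emph{$\eps$-tester} may query the value of a map at a point. With
probability at least $2/3$, it has to accept a commuting tuple, and to reject
a tuple that differs from every commuting tuple at more than $\eps n$ points.
Its error is \emph{one-sided} if it never rejects a commuting tuple.

Theorem \ref{thm:intro} rests on two quantitative statements. Given
$f_1,\dotsc,f_d\in\Map(V)$, call $x\in V$ \emph{$k$-sound} if
$f_if_j(wx)=f_jf_i(wx)$ for all $i,j$ and every word $w$ of length at most $k$
in $f_1,\dotsc,f_d$. The tuple is \emph{$(k,\delta)$-commuting} if at most
$\delta|V|$ points fail to be $k$-sound. This is the notion of almost
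commuting that corresponds to Definition \ref{def:stable}. For permutations,
the parameter $k$ only changes $\delta$ by a factor polynomial in $k$, but for
general maps it cannot be omitted (Remark \ref{rem:depth}).

\begin{thm}\label{thm:pairs}
For every $0<\eps<1$ and $r\geq1$ there are $k\leq\poly(r,1/\eps)$ and
$\delta\geq1/\poly(r,1/\eps)$ with the following property. If $f,g\in\Map(V)$
are $(k,\delta)$-commuting, then there are commuting $f',g'\in\Map(V)$ such
that all but at most $\eps|V|$ points $x$ satisfy $w(f',g')x=w(f,g)x$ for
every word $w$ of length at most $r$.
\end{thm}

\begin{thm}\label{thm:triples}
There is $\eta>0$ such that, for infinitely many $n$, there are three maps on
a set $V$ of $n$ points with the following properties.
\begin{enumerate}[label=(\roman*)]
\item They are $(k,5(k+1)/\sqrt n)$-commuting for every $k$.
\item For any three commuting maps on a finite set $V'\supset V$, at least
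$\eta n$ points either lie outside $V$ or are points at which the two triples
differ.
\end{enumerate}
\end{thm}

We outline the proof of Theorem \ref{thm:pairs}. The aim is to change $f$ and
$g$ at few points, without creating many failures of commutativity, so that
forward orbits become bounded. Most orbits then contain no failure at all, and
the rest can be discarded. As in \cite{BM}, we sort the points by the short
relations $f^ag^bx=f^{a'}g^{b'}x$ that they satisfy, using several scales.
If these relations respect a height function that does not decrease under $f$
or $g$, we cut at regularly spaced heights and send the severed arrows to a
common fixed point. Otherwise the orbit falls into a \emph{core} on which $f$
and $g$ are invertible, and there we cut and close up. In both cases, the rays
$x,fx,f^2x,\dotsc$ and $x,gx,g^2x,\dotsc$ can escape the cuts. The main new
step, Lemma \ref{lem:rays}, diverts such a ray either into the core or into a
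short cycle of new points, placed above the cycle to which the other map
eventually sends it.

This step works because only one map is transverse to the ray. Two transverse
maps can send the edges of an arbitrary bipartite graph to their endpoints,
and the third map is then an approximate symmetry of the graph. This lets us
prove Theorem \ref{thm:triples} by adapting the idea of Ioana \cite{Io}, in
which an expander is combined with a set that is almost invariant under one of
its automorphisms.

Sections \ref{sec:notation} and \ref{sec:defs} contain notation and
definitions, and Section \ref{sec:markers} contains two randomized forms of
the Rokhlin lemma. The three cutting operations are described in Section
\ref{sec:cuts}. We prove Theorem \ref{thm:pairs} in Section \ref{sec:main} and
Theorem \ref{thm:triples} in Section \ref{sec:triples}, and deduce Theorem
\ref{thm:intro} in Section \ref{sec:applications}.

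Several questions remain. We have not tried to optimize the exponents in
Theorem \ref{thm:pairs}, and we do not know whether commutativity of three
maps can be tested with $o(n)$ queries. Nor do we have a criterion for the
stability of an arbitrary finitely-generated commutative monoid.

\section{Notation and Conventions}\label{sec:notation}

We write $\NN=\{0,1,2,\dotsc\}$. A \emph{pair} $(V,f,g)$ consists of a finite
set and two self-maps of it. A pair is fixed in Sections
\ref{sec:defs}--\ref{sec:main}. The \emph{orbit} of $x$ is the set of all
$wx$, for $w$ a word in $f$ and $g$, and the \emph{$f$-orbit} of $x$ is
$\{f^ax\mid a\in\NN\}$. For $m=(a,b)\in\NN^2$, put $mx=f^ag^bx$ and $|m|=a+b$.
When convenient, the letters $f$ and $g$ also stand for the vectors $(1,0)$
and $(0,1)$.

If $x$ is $k$-sound, then the letters of a word of length at most $k+2$ can be
permuted without changing its value at $x$, and $mx$ is $(k-|m|)$-sound for
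$|m|\leq k$. By induction on the length of a word, $x$ is $k$-sound as soon as
$f$ and $g$ commute at the points $mx$ with $|m|\leq k$.

The symbol $\poly(\cdot)$ denotes a positive integer that depends only on its
arguments and is bounded by an absolute polynomial in them. In particular, it
does not depend on the pair. A statement holds for \emph{sufficiently sound}
$x$ if it holds whenever $x$ is $K$-sound, for some $K$ polynomial in the
numerical parameters of the statement, with $\eps$ counted as $1/\eps$. In
proving such a statement, we evaluate at $x$ only words of polynomial length.
We say that the resulting points are \emph{near} $x$, and we permute letters
at these points without further comment. Throughout, $0<\eps<1$ and $t\geq1$
is an integer.

\section{Definitions}\label{sec:defs}

\subsection{Modifications}

\begin{defn}
A \emph{modification} of $(V,f,g)$ is a pair $(V',f',g')$ with $V\subset V'$.
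It \emph{keeps} $x\in V$ if $f'x=fx$ and $g'x=gx$. It \emph{$\rho$-repairs}
$x$ if it keeps $x$ and the orbit $O$ of $x$ under $f',g'$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $f'$ and $g'$ commute at every point of $O$;
\item $|O|\leq\rho$, and $O\cap V\subset\{mx\mid |m|\leq\rho\}$, where $mx$ is
computed in the original pair.
\end{enumerate}
\end{defn}

Our modifications will be random. Each one will repair every individual point
of a given kind with high probability, so it will not matter how many
preimages the point has.

\begin{rem}\label{rem:depth}
It is not enough to assume in Theorem \ref{thm:pairs} that $d_V(fg,gf)$ is
small. Let $\alpha,\beta$ be non-commuting permutations of $H=\{1,2,3\}$, and
let $V$ consist of $H$ and $2N$ further copies of $H$. On $H$, put $f=\alpha$
and $g=\beta$. On each of the first $N$ copies, let $f$ act as $\alpha$ and
let $g$ be the projection to $H$. On each of the others, let $g$ act as
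$\beta$ and let $f$ be the projection. Then $fg=gf$ outside $H$. But a
commuting pair that agrees with $(f,g)$ on one copy of each sort must restrict
to $(\alpha,\beta)$ on $H$, which is impossible. So at least $N$ points have
to be changed.
\end{rem}

\subsection{Relations and the core}

\begin{defn}
A \emph{relation} at $x$ is an equality $mx=m'x$ with $m\neq m'$ in $\NN^2$.
Its \emph{size} is $\max(|m|,|m'|)$ and its \emph{vector} is $m-m'$. A
homomorphism $h\colon\ZZ^2\to\ZZ$ is a \emph{$\sigma$-height} at $x$ if it
vanishes on the vector of every relation of size at most $\sigma$ at $x$.
\end{defn}

\begin{defn}
The \emph{core} $C_t$ is the set of $2t$-sound points $z$ such that $(p,q)z=z$
for some $1\leq p,q\leq t$. We write $u(z)$ for the lexicographically first
such $(p,q)$.
\end{defn}

For $z\in C_t$ and $v\in\ZZ^2$, put $vz=(v+ju(z))z$, where $j\geq0$ is minimal
with $v+ju(z)\in\NN^2$. If $z$ is sufficiently sound, then, for vectors of
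polynomial size, this obeys the laws of an action of the group $\ZZ^2$. In
particular, all points near $z$ are fixed by the same such vectors as $z$.
Hence they lie in $C_t$ and have the same value of $u$.

We call a vector \emph{positive} if both of its coordinates are positive.

\begin{lem}\label{lem:reach}
Let $x$ be sufficiently sound, and let $\sigma\geq1$. Suppose that the vectors
of the relations of size at most $\sigma$ at $x$ include a positive vector, or
two linearly independent vectors. Then $(t,t)x\in C_t$ for $t=5\sigma^2$.
\end{lem}

\begin{proof}
If $v$ is one of these vectors and both coordinates of $m$ are at least
$\sigma$, then $(m\pm v)x=mx$. This settles the first case. In the second, let
$v_1,v_2$ be independent and let $\Delta=|\det(v_1,v_2)|\leq2\sigma^2$. By
Cramer's rule, $(\Delta,\Delta)=\alpha v_1+\beta v_2$ for integers with
$|\alpha|,|\beta|\leq2\sigma$. So we can pass from $(t,t)$ to
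$(t+\Delta,t+\Delta)$ in at most $4\sigma$ steps of the form $\pm v_i$, during
which both coordinates remain at least $\sigma$. Thus $(\Delta,\Delta)$ fixes
$(t,t)x$.
\end{proof}

\section{Markers and coordinates}\label{sec:markers}

\begin{lem}\label{lem:markers}
For every $L\geq1$ there is a random set $A\subset V$ that contains each point
with probability $1/L$, and that always meets every sequence
$y,fy,\dotsc,f^{2L-1}y$ of distinct points.
\end{lem}

\begin{proof}
Choose a root on each cycle of $f$, and let the depth of $y$ be the least
$j\geq0$ for which $f^jy$ is a root. Let $A$ consist of the points whose depth
lies in a uniformly random residue class modulo $L$. A sequence as in the
statement contains at most one root. Hence it contains $L$ successive points
with consecutive depths.
\end{proof}

The next lemma uses correlated sampling, in the form given by Kleinberg and
Tardos \cite{KT} and Holenstein \cite{Ho}.

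\begin{lem}\label{lem:coordinates}
For every $\rho\geq1$ there are $\sigma=\poly(\rho,1/\eps)$ and a random
function $\mu\colon V\to\NN^2$ with the following property. If $x$ is
$\sigma$-sound and $h$ is a $\sigma$-height at $x$, then with probability at
least $1-\eps$,
\[
h(\mu(mx))=h(\mu(x))-h(m)\qquad\text{for all }m\in\NN^2\text{ with }|m|\leq\rho.
\]
\end{lem}

\begin{proof}
Let $R=\lceil2\rho(\rho+1)^2/\eps\rceil$, $\sigma=2R+\rho$ and
$Q=\{0,\dotsc,R-1\}^2$. For $y\in V$, let $P_y$ be the distribution of $ny$
for a uniform $n\in Q$. Take independent uniform samples $(v_i,\xi_i)$,
$i\geq1$, from $V\times[0,1]$, and put $\zeta(y)=v_i$ for the first $i$ with
$\xi_i<P_y(v_i)$. Choose $\mu(y)\in Q$ with $\mu(y)y=\zeta(y)$.

Suppose that $P_y$ and $P_{y'}$ are at total variation distance $\theta$. The
first sample with $\xi_i<\max(P_y(v_i),P_{y'}(v_i))$ also lies below the
minimum with probability $(1-\theta)/(1+\theta)$. So
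$\Pr(\zeta(y)\neq\zeta(y'))\leq2\theta$. For $|m|\leq\rho$, the distributions
$P_x$ and $P_{mx}$ are the images under $n\mapsto nx$ of the uniform
distributions on $Q$ and $Q+m$, so their distance is at most $\rho/R$. With
probability at least $1-\eps$, we therefore have $\zeta(mx)=\zeta(x)$ for all
such $m$. In that case $(\mu(mx)+m)x=\mu(x)x$. This equality is either trivial
or a relation of size at most $\sigma$, and the claim follows.
\end{proof}

\section{Cutting heights, cores and rays}\label{sec:cuts}

\begin{lem}\label{lem:heights}
Let $h\colon\ZZ^2\to\ZZ$ be a homomorphism with $0\leq h(f),h(g)\leq t$. There
are $\sigma,\rho=\poly(t,1/\eps)$ and a random modification, with one new
point, having the following property. Let $x$ be sufficiently sound, and let
$h$ be a $\sigma$-height at $x$. Assume that the $s$-orbit of $x$ has at most
$t$ points for each $s\in\{f,g\}$ with $h(s)=0$. Then $x$ is $\rho$-repaired
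with probability at least $1-\eps$.
\end{lem}

\begin{proof}
Let $L=\lceil2t/\eps\rceil$. Take $\sigma$ and $\mu$ from Lemma
\ref{lem:coordinates}, with radius $2L$ and error $\eps/2$. Choose $i$
uniformly modulo $L$, independently of $\mu$, and let
$c(y)\in\{0,\dotsc,L-1\}$ be the residue of $i-h(\mu(y))$. Add a point $*$
fixed by both maps. For $s\in\{f,g\}$ and $y\in V$, put
\[
s'y=\begin{cases}sy&\text{if }c(y)+h(s)<L,\\ *&\text{otherwise.}\end{cases}
\]
With probability at least $1-\eps$, we have $c(x)<L-t$, and
$c(mx)\equiv c(x)+h(m)$ modulo $L$ for all $|m|\leq2L$. Assume this. Then $x$
is kept. Let
\[
O=\{mx\mid m\in\{0,\dotsc,L-1\}^2,\ c(x)+h(m)<L\}.
\]
Take $y=mx\in O$, with $m$ as in this formula, and $s$ with $s'y\neq*$. Then
$c(x)+h(m+s)<L$ and $c(sy)=c(y)+h(s)$. If $h(s)>0$, the $s$-coordinate of
$m+s$ is less than $L$. If $h(s)=0$, that coordinate can be reduced below $t$
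without changing the point $(m+s)x$. In both cases $sy\in O$, so $O\cup\{*\}$
is invariant. Finally, $f'g'y$ and $g'f'y$ are both equal to $fgy$ if
$c(y)+h(f)+h(g)<L$, and to $*$ otherwise.
\end{proof}

\begin{lem}\label{lem:core}
There are $\rho=\poly(t,1/\eps)$ and a random modification, with no new points
and no change outside $C_t$, that $\rho$-repairs each sufficiently sound
$z\in C_t$ with probability at least $1-\eps$.
\end{lem}

\begin{proof}
Let $\ell=\lceil4t/\eps\rceil$ and $\rho_0=(\ell+2t)(2t+1)$. Take $\sigma$ and
$\mu$ from Lemma \ref{lem:coordinates}, with radius $\rho_0$ and error
$\eps/2$, and independently choose $i$ uniformly modulo $t!\,\ell$. Call
$y\in C_t$ \emph{closed} if $f^ay=y$ for some $1\leq a\leq2t\sigma$. We make no
change at closed points. If $y\in C_t$ is not closed, write $u(y)=(p,q)$ and
$h(a,b)=qa-pb$. Let $c(y)\in\{0,\dotsc,q\ell-1\}$ be the residue of
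$i-h(\mu(y))$ modulo $q\ell$, and put
\[
f'y=\begin{cases}fy&\text{if }c(y)+q<q\ell,\\(1-\ell,0)y&\text{otherwise,}\end{cases}
\qquad
g'y=\begin{cases}gy&\text{if }c(y)\geq p,\\(\ell,1)y&\text{otherwise.}\end{cases}
\]

Let $u(z)=(p,q)$. If $z$ is closed, then so is every point near it. Its orbit
is then $\{(a,b)z\mid0\leq a<2t\sigma,\ 0\leq b<q\}$, and it is repaired.

Suppose that $z$ is not closed, so that no point near it is. If $v$ is the
vector of a relation of size at most $\sigma$ at $z$, then $v$ fixes $z$.
Hence so does $qv-v_2u(z)=(h(v),0)$, where $v_2$ is the second coordinate of
$v$. Since $|h(v)|\leq2t\sigma$, this forces $h(v)=0$. So $h$ is a
$\sigma$-height at $z$.

The function $h$ is defined on $G=\ZZ^2/\ZZ u(z)$, and $h(\ell,0)=q\ell$.
Therefore
\[
\Omega=\{v\in G\mid0\leq c(z)+h(v)<q\ell\}
\]
is a transversal for the subgroup of $G$ generated by $(\ell,0)$. Every
element of $\Omega$ has a representative $(a,b)$ with $0\leq b<q$ and
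$|a|\leq\ell+p$, and hence a representative $m\in\NN^2$ with $|m|\leq\rho_0$.
With probability at least $1-\eps$, we have $p\leq c(z)<q\ell-q$, and
$c(vz)=c(z)+h(v)$ for all $v\in\Omega$. Then $z$ is kept. Moreover, for
$v\in\Omega$ and $s\in\{f,g\}$ we have $s'(vz)=v'z$, where $v'\in\Omega$ is
congruent to $v+s$ modulo $(\ell,0)$. So $\Omega z$ is invariant, and $f'$ and
$g'$ commute on it.
\end{proof}

The last operation shortens an $f$-orbit while preserving soundness. It is
important that the number $N$ below does not depend on $k$.

\begin{lem}\label{lem:rays}
There are $N=\poly(t,1/\eps)$ and a random modification $(V',f',g')$, with
$\EE|V'\setminus V|\leq\eps|V|$, $g'=g$ on $V$ and $f'=f$ on $C_t$, having the
following property. Let $k\geq1$ and let $x$ be sufficiently sound. Assume
that $(t,t)x$ lies in $C_t$ or on an $f$-cycle of length at most $t$. Then,
with probability at least $1-\eps$:
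\begin{enumerate}[label=(\roman*)]
\item $x$ is kept, and is $k$-sound for the new pair;
\item $f'^Nx\in C_t$, or the $f'$-orbit of $x$ has at most $N$ points;
\item $g'^bf'^ax=(a,b)x$ whenever $b\geq t$ and $a+b\leq k$;
\item every point of $V$ that is reached from $x$ by a word of length
$j\leq k$ in $f',g'$ has the form $mx$ with $|m|\leq3t^2j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=\lceil(t+1)/\eps\rceil$ and $L'=\lceil2Lt(t+1)/\eps\rceil$. Let $A$ and
$A'$ be the random sets of Lemma \ref{lem:markers} for $L$ and $L'$. Write
$C=C_t$, let $P$ be the union of the $f$-cycles of length at most $2L$, and
put $B=P\cup C$. Near $x$, the sets $P$, $C$ and $B$ are invariant under $f$
and $g$, and $(t,t)x\in B$. For $y\in V$, define
\[
\beta(y)=\min\{b\geq0\mid g^by\in B\}\in\NN\cup\{\infty\}.
\]

\emph{The new points.} Let $Z$ be the union of those cycles in $P$ that
contain a point $g^jy$ with $y\in A'$ and $0\leq j\leq t$. Put
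\[
V'=V\sqcup\big((Z\setminus C)\times\{1,\dotsc,t\}\big).
\]
The expected number of new points is at most $2Lt(t+1)|V|/L'\leq\eps|V|$. For
$z\in Z\cup C$ and $0\leq b\leq t$, define
\[
[z,b]=\begin{cases}
z&\text{if }b=0,\\
(0,-b)z&\text{if }z\in C,\\
\text{the new point }(z,b)&\text{otherwise.}
\end{cases}
\]
Extend $f$ and $g$ to the new points by $f(z,b)=[fz,b]$ and $g(z,b)=[z,b-1]$.
Let $z\in Z\cup C$ be near $x$, and let $b\geq1$. If $z\notin C$, then the
$f$-cycle of $z$ avoids $C$, and $[z,b]$ lies on an $f$-cycle of at most $2L$
new points. If $z\in C$, then $[z,b]\in C$. In both cases,
\begin{equation}\label{eq:tower}
g[z,b]=[z,b-1]\qquad\text{and}\qquad gf[z,b]=fg[z,b].
\end{equation}

\emph{The cut.} Let
\[
D=\{y\in V\mid1\leq\beta(y)\leq t,\ \ g^{\beta(y)-1}y\in A,\ \
g^{\beta(y)}y\in Z\cup C\},
\]
and put $\pi(y)=[g^{\beta(y)}y,\beta(y)]$ for $y\in D$. Define $f'y=f\pi(y)$
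for $y\in D$, $f'=f$ on $V'\setminus D$, and $g'=g$ on $V'$. Note that $D$ is
disjoint from $B$. If $\pi(y)$ is not a new point, it is obtained from $y$ by
a word of length at most $2t^2$. By induction, a word of length $j$ in $f',g'$
takes $x$ to a point $mx$ or to a new point $(mx,b)$, with $|m|\leq3t^2j$.
This gives (iv).

\emph{Proof of (i).} We check commutativity at the points just described, for
$j\leq k$. A new point and its image under $g$ lie outside $D$, so the maps
commute there by \eqref{eq:tower}. Next, let $y\in D$, $b=\beta(y)$ and
$z=g^by$. By \eqref{eq:tower}, $gf'y=gf[z,b]=f[z,b-1]$. If $b\geq2$, then
$gy\in D$ and $\pi(gy)=[z,b-1]$. If $b=1$, then $gy=z\notin D$. Either way,
$f'gy=f[z,b-1]$ as well.

Now let $y\in V\setminus D$. The maps commute at $y$ unless $gy\in D$. If
$gy\in D$, then $y\notin B$ and $\beta(y)=\beta(gy)+1$. Since $y\notin D$, it
follows that
\begin{equation}\label{eq:fault}
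\beta(y)=t+1\qquad\text{and}\qquad g^ty\in A.
\end{equation}
Write $y=(a,b)x$. If $a\geq t$, then $g^ty\in B$, because $(t,t)x\in B$, and
so \eqref{eq:fault} fails. For each $a<t$, at most one of the points $(a,b)x$
under consideration has $\beta=t+1$, since a finite value of $\beta$ drops by
one under $g$ until it reaches zero, and then stays there. The function
$\beta$ is not random. Hence \eqref{eq:fault} occurs at one of our points with
probability at most $t/L$. Also, $\Pr(x\in D)\leq1/L$. So (i) holds with
probability at least $1-\eps$.

\emph{Proof of (ii).} Let $N_0=t+t(2L'+2L)$ and $N=N_0+2L$, and consider the
points $x_a=f^ax$ for $a<N_0$. If one of them lies in $D\cup B$, take the
first. After this point, the $f'$-orbit of $x$ continues in $C$ or on a cycle
of length at most $2L$, and (ii) holds. It also holds if these points avoid
$D\cup B$ and two of them coincide.

Suppose, then, that they are distinct and avoid $D\cup B$. For $t\leq a<N_0$,
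the numbers $\beta(x_a)$ lie in $\{1,\dotsc,t\}$ and do not increase with $a$.
So $\beta(x_a)$ has a constant value $b$ on some interval of $2L'+2L$ indices.
Among the first $2L'$ of these, there is $a$ with $x_a\in A'$. Then
$g^bx_a\in Z\cup C$, and the same holds for every later index in the interval.
For the last $2L$ indices, the points $g^{b-1}x_a$ are successive images under
$f$ and avoid $P$. They are therefore distinct, and one of them lies in $A$.
The corresponding $x_a$ lies in $D$, a contradiction.

\emph{Proof of (iii).} Either $f'^ax=f^ax$, or $f'^ax=f^{a-j}\pi(y)$, where
$y=f^jx$ is the first point of $D$ on the $f$-orbit of $x$. In the latter
case, \eqref{eq:tower} gives $g^b\pi(y)=g^by$ for $b\geq t$, and so
$g^bf^{a-j}\pi(y)=f^{a-j}g^by=(a,b)x$.
\end{proof}

\section{The main theorem}\label{sec:main}

We first combine the operations of Section \ref{sec:cuts}. When several of
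them are applied in succession, each uses fresh randomness. The parameters $k$
in Lemma \ref{lem:rays} are chosen last, working backwards from the final
operation, so that they exceed all the depths and radii needed afterwards.
They remain polynomial, because we apply at most three operations.

\begin{prop}\label{prop:line}
Let $h\colon\ZZ^2\to\ZZ$ be a non-zero homomorphism with
$0\leq h(f),h(g)\leq t$. There are $\sigma,\rho=\poly(t,1/\eps)$ and a random
modification, with $\EE|V'\setminus V|\leq\eps|V|+1$, having the following
property. If $x$ is sufficiently sound, there is a relation of size at most
$t$ at $x$, and $h$ is a $\sigma$-height at $x$, then $x$ is $\rho$-repaired
with probability at least $1-\eps$. If $h(f),h(g)>0$, there is only one new
point.
\end{prop}

\begin{proof}
If $h(f),h(g)>0$, use Lemma \ref{lem:heights}. Otherwise we may assume that
$h(f)=0$. The given relation then has a vector of the form $(p,0)$, so
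$(t,t)x$ lies on an $f$-cycle of length at most $t$. Apply Lemma
\ref{lem:rays} with error $\eps/2$, and assume that its conclusions hold. If
$f'^Nx\in C_t$, then $(N,t)x\in C_t$ by (iii). This gives a relation at $x$ of
size at most $N+3t$ with a positive vector, which we exclude by taking
$\sigma\geq N+3t$. So the $f'$-orbit of $x$ has at most $N$ points.

By (iii), applying $g'^t$ turns a relation of size at most $\sigma'$ at $x$ in
the new pair into a relation of size at most $\sigma'+t$ in the old pair, with
the same vector. For a suitable polynomial $\sigma$, Lemma \ref{lem:heights}
therefore applies to $x$ in the new pair, with $N$ in place of $t$ and with
error $\eps/2$. By (iv), the points of $V$ in the resulting orbit lie within a
polynomial radius of $x$ in the original pair.
\end{proof}

\begin{prop}\label{prop:core}
There are $\rho=\poly(t,1/\eps)$ and a random modification, with
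$\EE|V'\setminus V|\leq\eps|V|$, that $\rho$-repairs each sufficiently sound
$x$ with $(t,t)x\in C_t$ with probability at least $1-\eps$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:rays} with error $\eps/3$. The maps do not change on the
core, so core points near $x$ are also core points of the new pair. By (iii),
the point $(t,t)x$ does not change. We can therefore apply Lemma
\ref{lem:rays} to the new pair, with the roles of $f$ and $g$ exchanged and
with error $\eps/3$. The expected total number of new points is at most
$\eps|V|$.

Let $C'$ be the core of the pair so obtained, and write $m\cdot x$ for its
action. With probability at least $1-2\eps/3$, the point $x$ has been kept and
is as sound as we need, and for each $s\in\{f,g\}$ either $s^N\cdot x\in C'$
or the new $s$-orbit of $x$ has at most $N$ points. Assume this, and put
\begin{align*}
O&=\{m\cdot x\mid m\in\{0,\dotsc,N-1\}^2\}\setminus C',\\
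E&=\{m\cdot x\mid m\in\{0,\dotsc,N\}^2\}\cap C'.
\end{align*}
Then $x\in O\cup E$. Both maps send $O$ into $O\cup E$, because a coordinate
equal to $N$ either puts the point in $C'$ or can be reduced.

Finally, apply Lemma \ref{lem:core} with error $\eps/(3(N+1)^2)$. With
probability at least $1-\eps/3$, it repairs every point of $E$. It then keeps
every point of $O\cup E$, so the maps still commute on $O$. The orbit of $x$
is contained in the union of $O$ and the orbits of the points of $E$. It thus
has polynomial size, and the maps commute on it. The bound on its radius in
the original pair follows by using Lemma \ref{lem:rays}(iv) twice.
\end{proof}

Next we assign one of these modifications to each point. Random thresholds
keep the different modifications apart.

\begin{prop}\label{prop:patch}
There are $k,\rho=\poly(1/\eps)$ and a random pair $(W,f',g')$ such that:
\begin{enumerate}[label=(\roman*)]
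\item $f'$ and $g'$ commute, and every orbit has at most $\rho$ points;
\item $\EE|W\setminus V|\leq3\eps|V|+\rho$;
\item for each $k$-sound $x\in V$, with probability at least $1-3\eps$ we have
$x\in W$, $f'x=fx$ and $g'x=gx$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma_0,\rho_0$ be given by Lemma \ref{lem:heights} for $h(a,b)=a+b$ and
$t=1$, and put $T_1=\max(\sigma_0,\lceil\rho_0/\eps\rceil)$. Let
$\sigma_1,\rho_1$ be given by Proposition \ref{prop:line} for $t=2T_1$.
Enlarge them so that $\rho_1\geq\rho_0$ and $\sigma_1\geq2T_1+\rho_1$, and put
$T_2=\max(5\sigma_1^2,\lceil\rho_1/\eps\rceil)$. For $i=1,2$, choose $t_i$
uniformly from $\{T_i+1,\dotsc,2T_i\}$.

For $y\in V$, let $\tau_1(y)$ be the least size of a relation at $y$, and let
$\tau_2(y)$ be the least $t$ with $(t,t)y\in C_t$, or $\infty$ if there is
none. For sufficiently sound $x$, and for $t$ and $|m|$ of polynomial size,
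\begin{equation}\label{eq:tau}
\tau_i(x)\leq t\ \Longrightarrow\ \tau_i(mx)\leq t\ \Longrightarrow\
\tau_i(x)\leq t+|m|\qquad(i=1,2).
\end{equation}
The \emph{type} of $y$ is ``core'' if $\tau_2(y)\leq t_2$, and ``free'' if
$\tau_2(y)>t_2$ and $\tau_1(y)>t_1$. Otherwise, it is the line spanned by the
vector of a smallest relation at $y$, with ties broken in a fixed way.

We attach modifications of $(V,f,g)$ to the types, independently of $t_1$ and
$t_2$ and with disjoint sets of new points. For the core type, use Proposition
\ref{prop:core} with $t=2T_2$. For the free type, use Lemma \ref{lem:heights}
with $h(a,b)=a+b$. For the line spanned by $(p,-q)\neq0$, where
$0\leq p,q\leq2T_1$, use Proposition \ref{prop:line} with $t=2T_1$ and
$h(a,b)=qa+pb$. Only the core type and the two coordinate axes contribute more
than one new point each. So the expected total number of new points is at most
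$3\eps|V|+\poly(1/\eps)$.

Every sufficiently sound $x$ satisfies the hypotheses of the modification
attached to its type. This is clear for the core and free types. If the type
is a line, then $\tau_2(x)>5\sigma_1^2$. By Lemma \ref{lem:reach}, this line
contains the vectors of all relations of size at most $\sigma_1$ at $x$, and
it contains no positive vector. So it is one of the lines above, and the
corresponding $h$ is a $\sigma_1$-height at $x$.

Call a sufficiently sound $x$ \emph{successful} if the modification attached
to its type repairs it, with the radius provided by that modification, and
\[
\tau_1(x)\notin(t_1,t_1+\rho_0],\qquad\tau_2(x)\notin(t_2,t_2+\rho_1].
\]
This has probability at least $1-3\eps$. We claim that all points of $V$ in
the repaired orbit of a successful $x$ have the type of $x$. For the core
type, this is the first implication in \eqref{eq:tau}. For the free type,
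these points are of the form $mx$ with $|m|\leq\rho_0$, and the second
implication applies. If the type is a line, they are of the form $mx$ with
$|m|\leq\rho_1$. Then $\tau_1(mx)\leq t_1$ and $\tau_2(mx)>t_2$. A smallest
relation at $mx$ gives a relation at $x$ with the same vector and of size at
most $t_1+\rho_1\leq\sigma_1$, so it spans the same line. This proves the
claim.

It follows that repaired orbits of successful points of different types are
disjoint. Let $W$ be the union of the repaired orbits of all successful
points, each with the maps of its own modification. This pair has the required
properties.
\end{proof}

It remains to get rid of the new points.

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Apply Proposition \ref{prop:patch} with error $\eps_0=\eps/(12r^2)$, obtaining
$k_0$, $\rho$ and $(W,f',g')$. Put $k=k_0+r$ and $\delta=\eps/(6\rho)$, and
assume that $f$ and $g$ are $(k,\delta)$-commuting. If $\delta|V|<1$, they
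commute. So assume that $\delta|V|\geq1$.

Call $x\in V$ \emph{lost} if it is not $k$-sound, or if the event in
Proposition \ref{prop:patch}(iii) fails for some $mx$ with $|m|<r$. There are
at most $r^2$ such $m$. Taking expectations, we find an outcome for which
\[
|\{\text{lost points}\}|+|W\setminus V|\leq(\delta+6r^2\eps_0)|V|+\rho.
\]

Regard $W$ as a directed graph, with arrows $y\to f'y$ and $y\to g'y$. As long
as more than $|V|$ points remain, delete a strongly connected component that
no arrow enters from the other remaining points. Each such component has at
most $\rho$ points. We end with an invariant set $W_0$ such that
$|W_0|\leq|V|$ and $|W\setminus W_0|\leq|W\setminus V|+\rho$. Rename the
points of $W_0\setminus V$ as distinct points of $V\setminus W_0$, and let
both maps fix the unused points of $V$. This gives commuting maps on $V$.

If $x\in V\cap W_0$ is not lost, then every word of length at most $r$ has the
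same value at $x$ for these maps as for $f$ and $g$. The number of other
points of $V$ is at most
\[
(\delta+6r^2\eps_0)|V|+2\rho\leq(3\rho\delta+6r^2\eps_0)|V|=\eps|V|.\qedhere
\]
\end{proof}

\section{Three maps}\label{sec:triples}

Let $p\geq5$ be a prime and $X=\FF_p^2\setminus\{0\}$. Put
$a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. By Selberg's
theorem, the Cayley graphs of $\SL_2(\FF_p)$ with respect to $a$ and $b$ form
a family of expanders \cite[Theorem 4.4.2]{Lu}. Since $\SL_2(\FF_p)$ is
transitive on $X$, there is an absolute constant $\kappa>0$ with
\begin{equation}\label{eq:selberg}
|aT\triangle T|+|bT\triangle T|\geq\kappa\min(|T|,|X\setminus T|)
\qquad\text{for all }T\subset X.
\end{equation}

Define a bipartite graph with two \emph{layers} of left vertices $L(x,i)$ and
three layers of right vertices $R(x,j)$, where $x\in X$, $i\in\{0,1\}$ and
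$j\in\{0,1,2\}$. It has six layers of edges $E(x,i,j)$. The edge $E(x,i,j)$
joins $L(x,i)$ to $R(s_{ij}x,j)$, where $s_{11}=a$, $s_{12}=b$ and the other
$s_{ij}$ are the identity. All degrees are at most $3$, and the neighbors of a
vertex lie in different layers.

\begin{lem}\label{lem:expansion}
There is an absolute constant $K$ such that, if exactly $\beta$ edges leave a
set $S$ of vertices, then $S$ or its complement has at most $K\beta$ vertices.
\end{lem}

\begin{proof}
Identify each layer with $X$, and let $T$ be the trace of $S$ on the left
layer $0$. The edges with $s_{ij}=1$ show that the trace of $S$ on any layer
differs from $T$ in at most $\beta$ points. The other edges then give
$|aT\triangle T|,|bT\triangle T|\leq3\beta$. By \eqref{eq:selberg}, we can
take $K=5(6/\kappa+1)$.
\end{proof}

Given $A\subset X$, color the vertices with six colors. Each layer has its own
color, except that the left layer $0$ has one color for $x\in A$ and another
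for $x\notin A$. Let $V$ consist of the edges, the vertices, the six colors
and a point $*$, so that $n=|V|=11|X|+7$. Define $g$ and $h$ by
\[
\begin{array}{c|cccc}
&\text{edge}&\text{left vertex}&\text{right vertex}&\text{color or }*\\\hline
g&\text{left endpoint}&\text{its color}&*&*\\
h&\text{right endpoint}&*&\text{its color}&*
\end{array}
\]
Fix a generator $\omega$ of $\FF_p^\times$. Let $f$ replace $x$ by $\omega x$
in every layer of edges and of vertices, and let it fix the colors and $*$. We
denote the triple $(f,g,h)$ by $\mathcal T_A$. We have $gh=hg$ and $fh=hf$.
The equality $fg=gf$ fails precisely at the vertices $L(x,0)$ for which
exactly one of $x$ and $\omega x$ lies in $A$.

Choose representatives $x_0,\dotsc,x_p$ for the lines in $\FF_p^2$, and put
\[
A_1=\{\omega^jx_i\mid0\leq i\leq p,\ 0\leq j<(p-1)/2\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:triples}]
We use $\mathcal T_{A_1}$. Commutativity fails at $2(p+1)$ vertices. A point
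that is not $k$-sound is either a vertex that some $f^j$, $j\leq k$, takes to
one of them, or an edge at such a vertex. There are at most $8(k+1)(p+1)$ such
points. Their proportion is at most $(k+1)/(p-1)\leq5(k+1)/\sqrt n$, which
proves (i).

For (ii), let $f',g',h'$ be commuting maps on $V'\supset V$. Let $\Sigma$
consist of $V'\setminus V$ and the points of $V$ at which the triples differ.
Suppose that
\begin{equation}\label{eq:small}
(32K+8)|\Sigma|<|X|.
\end{equation}
It suffices to derive a contradiction, since $n\leq12|X|$.

First, $f'$ fixes every color. Indeed, at least $|X|/2-(p+1)\geq|X|/4$
vertices $v$ are such that both $v$ and $fv$ have a given color. By
\eqref{eq:small}, one of them has $v,fv\notin\Sigma$. If it is a left vertex,
then $f'(gv)=f'g'v=g'f'v=gfv=gv$. For a right vertex, use $h$.

For $j\geq0$, let $S_j$ be the set of vertices $v$ with $f'^jv=f^jv$. We claim
that at most $32|\Sigma|$ edges leave $S_j$. Let $e$ be an edge with left
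endpoint $v\in S_j$ and right endpoint $w$. Discard $e$ if $e\in\Sigma$, if
$w\in\Sigma$, if $f^jv\in g'(\Sigma)$, or if $f^jv$ has a neighbor in
$\Sigma$. This discards at most $(1+3+3+9)|\Sigma|$ edges. For any other $e$,
put $e'=f'^je$. Then $g'e'=f'^jv=f^jv$, so $e'\notin\Sigma$. Hence $ge'=f^jv$,
and $e'$ is an edge at $f^jv$. Its right endpoint $w'=h'e'=f'^jw$ lies outside
$\Sigma$, and its color is
\[
hw'=h'f'^jw=f'^jh'w=hw.
\]
The only neighbor of $f^jv$ in the layer of $w$ is $f^jw$. Therefore
$w'=f^jw$, that is, $w\in S_j$. The same argument applies to edges whose right
endpoint lies in $S_j$, since the color of a vertex determines its layer. This
proves the claim.

By Lemma \ref{lem:expansion}, for every $j$ either $S_j$ or its complement has
at most $32K|\Sigma|$ vertices. The set $S_0$ contains all $5|X|$ vertices.
Also $|S_j\setminus S_{j+1}|\leq|\Sigma|$, since $v\in S_j$ and
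$f^jv\notin\Sigma$ imply $v\in S_{j+1}$. By \eqref{eq:small} and induction, it
is always the complement that is small.

Take $j=(p-1)/2$, so that $\omega^jA_1=X\setminus A_1$. By \eqref{eq:small},
there is a vertex $v=L(x,0)\in S_j$ with $v,f^jv\notin\Sigma$. Then
$gf^jv=g'f'^jv=f'^jg'v=gv$. But $v$ and $f^jv$ have different colors, a
contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

We begin with Theorem \ref{thm:intro}(i).

\begin{cor}\label{cor:monoids}
Every commutative monoid on two generators is stable. For $d\geq3$, the monoid
$\NN^d$ is not stable.
\end{cor}

\begin{proof}
Let $M$ be commutative, with generators $s_1,s_2$, and let $\varphi_n$ be an
asymptotic action. Put $f_n=\varphi_n(s_1)$ and $g_n=\varphi_n(s_2)$.
Composition on the left does not increase Hamming distances. By induction on
the length of a word $w$, the distance between $w(f_n,g_n)$ and
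$\varphi_n(w(s_1,s_2))$ therefore tends to zero. In particular, for every $k$,
the proportion of $k$-sound points tends to $1$. Theorem \ref{thm:pairs}, with
$\eps\to0$ and $r\to\infty$ slowly, gives commuting $f'_n,g'_n$ such that the
distance between $w(f'_n,g'_n)$ and $\varphi_n(w(s_1,s_2))$ tends to zero for
every $w$.

By R\'edei's theorem \cite{Re}, every finitely-generated commutative monoid is
finitely presented. Let $U_n$ be the set of points at which $f'_n,g'_n$
satisfy the finitely many defining relations of $M$. Then
$|U_n|/|V_n|\to1$, and $U_n$ is invariant because the maps commute. Redefining
both maps to be the identity outside $U_n$ gives the required action of $M$.

For $d\geq3$, take the triples of Theorem \ref{thm:triples} and send
$(m_1,\dotsc,m_d)$ to $f^{m_1}g^{m_2}h^{m_3}$. This is an asymptotic action by
part (i) of that theorem, and it is not close to actions by part (ii).
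\end{proof}

The next two corollaries are parts (ii) and (iii) of Theorem \ref{thm:intro}.

\begin{cor}\label{cor:tester}
Commutativity of two maps has an $\eps$-tester with one-sided error that makes
$\poly(1/\eps)$ queries.
\end{cor}

\begin{proof}
Take $k$ and $\delta$ from Theorem \ref{thm:pairs} with $r=1$. Sample
$\lceil2/\delta\rceil$ points, and accept if all of them are $k$-sound. By
Section \ref{sec:notation}, each point can be checked with $O(k^2)$ queries.
Commuting pairs are always accepted. A pair that has to be rejected is not
$(k,\delta)$-commuting, so it is accepted with probability at most $e^{-2}$.
\end{proof}

\begin{cor}\label{cor:lower}
Let $\eps<\eta$, and let $n=11(p^2-1)+7$ for a prime $p\geq5$. Every
$\eps$-tester for the commutativity of three maps on $n$ points makes more
than $(p-1)/20$ queries in the worst case.
\end{cor}

\begin{proof}
Let $A_0\subset X$ consist of the non-zero points of $(p+1)/2$ lines. Then
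$\mathcal T_{A_0}$ is a commuting triple, while $\mathcal T_{A_1}$ has to be
rejected. Give the tester one of the two, with the points relabeled uniformly
at random, and tell it the labels of the colors and of $*$. Call the other
points \emph{ordinary}. The \emph{kind} of an ordinary point is its layer,
together with the color of its left endpoint if it is an edge, or its own
color if it is a vertex. Every kind has at least $|X|/2$ points, and has the
same size for both triples, because $|A_0|=|A_1|=|X|/2$.

Suppose that the tester makes at most $q\leq(p-1)/20$ queries. We reveal the
labeling as it runs. Take independent uniform ordinary points
$y_1,\dotsc,y_q$. The $j$-th time that the tester asks about a label not seen
before, assign this label to $y_j$, resampling if $y_j$ already has one. When
an answer is a point not seen before, give it a random unused label.

Compare this with an \emph{ideal} run, which answers as if the orbits of the
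$y_j$ had no ordinary point in common, and as if $f$ preserved kinds and had
no ordinary periodic point. The ideal run depends only on the kinds of the
$y_j$, the random labels and the coins of the tester. So it has the same
distribution for both triples. Condition on these data. The $y_j$ are still
independent, and each is uniform in its kind. The ideal run involves at most
$2q$ ordinary points, each of the form $f^iy_j$, $f^igy_j$ or $f^ihy_j$ with
$i\leq\ell_j$, for numbers $\ell_j$ with $\sum_j\ell_j\leq q<p-1$.

The true run agrees with the ideal one unless two of these points, coming from
different $y_j$, coincide, or some $f^iy_j$ with $i\leq\ell_j$ has a different
kind from $y_j$. The first event has probability at most $4q^2/|X|$. The
second has probability at most $\sum_j2\ell_j/(p-1)\leq2q/(p-1)$. Their sum is
at most $0.11$. So the acceptance probabilities for the two triples differ by
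at most $0.22$, whereas a tester needs a difference of at least $1/3$.
\end{proof}

\end{document}
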